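\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\HD}{H\!D}
\newcommand{\BDP}{{\rm BDP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{pf}[1]{\par\medskip\noindent{\sc Proof of #1.} }{\hfill$\square$\par\medskip}

\title{On the maximum bias and the breakdown point\\ of optimal transport quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the values that an optimal transport quantile can take when a given proportion $\eps$ of the target measure is contaminated. The result is exact, and it holds for arbitrary reference and target measures and for any continuous cost on Polish spaces. If some contamination moves the quantile to a point $y$, then a point mass at $y$ does, and the least amount needed is obtained from a transport problem with one atom added to each marginal. Letting $y$ diverge gives the breakdown point. For the quadratic cost in $\R^d$, this is the open-halfspace depth, whatever the two measures. For a convex superlinear cost and an absolutely continuous reference measure, it is a cost-dependent depth that never exceeds Tukey's, and that can be $2^{-d}$ where Tukey's is $1/2$. We also show that, for absolutely continuous measures and the quadratic cost, the maximum bias is of order $\eps^{1/d}$ for small $\eps$, and that the maximum bias of the transport median at the standard normal law is equivalent to $d/\Phi^{-1}(1-\eps)$ for large $d$. In infinite dimension, semi-discrete quantiles based on $n$ observations have breakdown point at most $1/n$.

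\medskip\noindent
\emph{Keywords:} breakdown point, halfspace depth, maximum bias, optimal transport, partial transport, robustness.
\end{abstract}

\section{Introduction}

Optimal transport (OT) from a fixed reference measure $\mu$ to a target measure $\nu$ provides a notion of multivariate quantile; see \cite{Che17}, \cite{Hal21} and \cite{GS22}. The construction has been extended to Hilbert spaces in \cite{GHS25} and \cite{BGI26}.

The robustness of these quantiles was first quantified in two independent works on the quadratic cost in $\R^d$. \cite{PP24} assume that $\mu$ is absolutely continuous with convex support and that $\nu=\sum_{i=1}^n\lambda_i\delta_{x_i}$. Their Theorem~2.2 states that the quantile of order $u$ has breakdown point
\begin{equation}\label{PP}
\min\Big\{\sum_{i\in I}\lambda_i:\ \emptyset\ne I\subset\{1,\ldots,n\},\ \sum_{i\in I}\lambda_i\ge \HD(u,\mu)\Big\},
\end{equation}
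where $\HD(u,\mu)=\inf_{\|v\|=1}\mu\{z:\ip{v}{z-u}\ge0\}$ is the halfspace depth of \cite{Tuk75}. \cite{AG24} treat the cases where both measures are discrete or both are continuous.

The most general result we know of is that of \cite{GA26}. They consider costs $h(z-x)$, where $h$ is strictly convex, superlinear and satisfies the cone condition of \cite{GM96}. They show that the breakdown point is again $\HD(u,\mu)$ for absolutely continuous $\mu$. For discrete $\mu$, they locate it in an interval, which reduces to a point under general position. On the infinitesimal side, \cite{GSWA26} compute the influence function for smooth measures and show that it has a pole when $d\ge2$.

These works describe the two ends of the maximum bias curve. Here we characterize the whole curve, with no assumption on the measures and only continuity of the cost. The breakdown point is then obtained as a limit, also in situations where it is no longer the halfspace depth.

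\subsection{OT quantiles for a general cost}

Let $\U$ and $\X$ be complete separable metric spaces and let $c:\U\times\X\to\R$ be continuous. All measures are finite Borel measures, and $\mu$ and $\nu$ are probability measures on $\U$ and $\X$. A \emph{coupling} of $(\alpha,\beta)$ is a measure on $\U\times\X$ with marginals $\alpha$ and $\beta$. A \emph{partial coupling} of $(\mu,\nu)$ is a measure whose marginals are dominated by $\mu$ and $\nu$.

A pair $(\varphi,\psi)$ of Borel functions with values in $(-\infty,\infty]$ is \emph{admissible} if
\[
\varphi(z)+\psi(x)+c(z,x)\ge0\qquad\text{for all }(z,x)\in\U\times\X .
\]
Its \emph{contact set} $\Gamma(\varphi,\psi)$ is the set where equality holds. It is unchanged if a constant is added to $\varphi$ and subtracted from $\psi$. We call a measure $\gamma$ \emph{monotone} if it is concentrated on a contact set, or equivalently if its support is $c$-cyclically monotone. Monotone couplings always exist, and they are the optimal ones when $c$ is nonnegative and the optimal cost is finite (Lemma~\ref{LemStd}). We say that $\gamma$ is \emph{compatible with $(u,y)$} if $\gamma+\delta_{(u,y)}$ is monotone. The \emph{OT quantile} of order $u\in\U$ is the set
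\[
Q_\nu(u)=\{y\in\X:\ \text{some coupling of }(\mu,\nu)\text{ is compatible with }(u,y)\}.
\]

By the \emph{quadratic cost} on a Hilbert space we mean $c(z,x)=-\ip zx$, which has the same monotone measures as $\|z-x\|^2$. In that case, $Q_\nu(u)$ is the union of the sets $\partial\varphi(u)$ over the lower semicontinuous convex $\varphi$ whose subdifferential carries a coupling of $(\mu,\nu)$. If $\mu$ is absolutely continuous on $\R^d$ with convex support and $u$ is interior to this support, then $Q_\nu(u)$ is simply the subdifferential at $u$ of the Brenier potential. Set-valued quantiles are used in \cite{AG24} and \cite{GA26}. \cite{PP24} average over small balls around $u$ instead, and they propose the set-valued problem in their Section~5.

\subsection{Attainable values and breakdown point}

For a measure $\nu_0$ of mass $1-\eps$, which represents the uncontaminated part of the target, let
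\[
\A(u;\nu_0)=\bigcup_{\tilde\nu\ge\nu_0}Q_{\tilde\nu}(u),
\]
the union being over probability measures. The choice $\nu_0=(1-\eps)\nu$ is the model of \cite{Hub64}, and $\nu_0=\sum_{i\notin I}\lambda_i\delta_{x_i}$ corresponds to~(\ref{PP}). If the part that is replaced may also be chosen, the attainable set becomes
\[
\A_\eps(u)=\bigcup_{\nu_0\le\nu,\ \nu_0(\X)=1-\eps}\A(u;\nu_0)
=\bigcup_{{\rm TV}(\nu,\tilde\nu)\le\eps}Q_{\tilde\nu}(u),
\]
where ${\rm TV}(\nu,\tilde\nu)=\sup_B|\nu(B)-\tilde\nu(B)|$. The \emph{maximum bias} is the largest distance from the uncontaminated quantile to a point of $\A_\eps(u)$. Since $y\in Q_{\delta_y}(u)$, we have $\A_1(u)=\X$, and we may define the \emph{contamination threshold}
\[
\tau(u,y)=\inf\{\eps\in[0,1]:y\in\A_\eps(u)\}.
\]
When $\X$ is unbounded, the breakdown point is
\begin{equation}\label{defBDP}
\BDP(Q_\nu(u))=\inf\{\eps:\A_\eps(u)\text{ is unbounded}\}=\liminf_{y\to\infty}\tau(u,y),
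\end{equation}
where $y\to\infty$ means that $y$ leaves every bounded set.

\subsection{Outline and notation}

Section~\ref{secMain} states the theorems and derives their corollaries. The results on the threshold $\tau$ are proved in Section~\ref{secThr}, and those on the breakdown point in Section~\ref{secBDP}. Section~\ref{secFinal} lists what remains open, and an appendix contains two auxiliary lemmas. We write $\B_r(u)$ for the open ball with center $u$ and radius $r$, $\B$ for the open unit ball of $\R^d$, and $\omega_d$ for the volume of $\B$. The standard normal law on $\R^d$ is $\mathcal N_d$, and $\Phi$ is the distribution function of $\mathcal N_1$. Finally, $\mathcal T_c(\alpha,\beta)$ is the infimum of $\int c\,d\gamma$ over the couplings of $(\alpha,\beta)$.

\section{Main results}\label{secMain}

Our main theorem identifies the attainable sets.

\begin{thm}\label{ThmMain}
Let $c$ be continuous, let $\mu$ and $\nu$ be arbitrary, and fix $(u,y)\in\U\times\X$.
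\begin{enumerate}
\item[(i)] For any $\eps\in[0,1]$ and any $\nu_0$ of mass $1-\eps$,
\[
y\in\A(u;\nu_0)\quad\Longleftrightarrow\quad y\in Q_{\nu_0+\eps\delta_y}(u).
\]
\item[(ii)] We have $\A_\eps(u)=\{x\in\X:\tau(u,x)\le\eps\}$. The largest mass of a partial coupling of $(\mu,\nu)$ compatible with $(u,y)$ is $1-\tau(u,y)$. For $t\ge0$, some coupling of $(\mu+t\delta_u,\nu+t\delta_y)$ is compatible with $(u,y)$ if and only if $t\ge\tau(u,y)$.
\item[(iii)] If $c$ is nonnegative and integrable for $(\mu+\delta_u)\otimes(\nu+\delta_y)$, then $\tau(u,y)$ is the smallest minimizer over $[0,\infty)$ of the convex function
\[
t\mapsto\mathcal T_c(\mu+t\delta_u,\nu+t\delta_y)-t\,c(u,y).
\]
\item[(iv)] If $u$ is in the support of $\mu$ and $\tau(u,y)<\eps\le1$, then there exists $\nu_0\le\nu$ of mass $1-\eps$ with the following property: $(u,y)\in\Gamma(\varphi,\psi)$ for every admissible pair, with $\varphi$ lower semicontinuous, whose contact set carries a coupling of $(\mu,\nu_0+\eps\delta_y)$.
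\end{enumerate}
\end{thm}

Part~(i) says that point masses are least favorable. In the semi-discrete case, $y$ is attainable if and only if $u$ lies in the power cell of $y$ once all the contaminated mass has been placed at $y$. Parts~(ii) and~(iii) remove the optimization over contaminations altogether: one transport problem decides whether $y\in\A_\eps(u)$. Part~(iv) shows that, on the support of $\mu$, the threshold does not depend on our having included all versions of the potential in $Q_\nu(u)$. For the usual univariate quantiles, $\tau(u,y)$ is the distance from $u$ to the interval $[\nu((-\infty,y)),\nu((-\infty,y])]$.

We turn to the breakdown point. For fixed $u$, write
\[
\Delta_y(z)=c(u,y)-c(z,y)
\qquad\text{and}\qquad
D_c(u,\mu)=\liminf_{y\to\infty}\mu\{z:c(z,y)<c(u,y)\}.
\]
Thus $D_c(u,\mu)$ is the least mass that is cheaper than $u$ to send to a remote point. We will use the condition
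\begin{equation}\label{T}
\lim_{y\to\infty}\mu\{|\Delta_y|\le M\}=0\qquad\text{for every }M>0 .
\end{equation}

\begin{thm}\label{ThmBDP}
Let $c$ be continuous, let $\mu$ and $\nu$ be arbitrary, let $\X$ be unbounded, and fix $u\in\U$.
\begin{enumerate}
\item[(i)] For every $\eta>0$, there exists $M>0$ such that, for all $y\in\X$,
\[
\mu\{\Delta_y>M\}-\eta\le\tau(u,y)\le\mu\{\Delta_y>-M\}+\eta .
\]
\item[(ii)] Under~(\ref{T}), $\BDP(Q_\nu(u))=D_c(u,\mu)$.
\item[(iii)] Assume~(\ref{T}), and assume that $c$ is bounded on the product of any compact set with any bounded set. If $\eps>D_c(u,\mu)$ and $\nu_0$ has mass $1-\eps$, then there exist $y_k\to\infty$ such that $Q_{\nu_0+\eps\delta_{y_k}}(u)$ is eventually disjoint from any given bounded set.
\end{enumerate}
\end{thm}

By~(iii), the critical level is the same in Huber's model, provided that an empty quantile also counts as breakdown. \cite{GA26} suggest defining a depth on a metric space as the breakdown point for the squared distance. Under~(\ref{T}), this depth is therefore the lower limit of the masses of the open balls that have $u$ on their bounding sphere and whose centers diverge.

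For the quadratic cost in $\R^d$, no condition at all is needed. Define the \emph{open-halfspace depth}
\[
\HD^\circ(u,\mu)=\min_{\|v\|=1}\mu\{z:\ip v{z-u}>0\}.
\]
The minimum exists because the mass is lower semicontinuous in $v$, by Fatou's lemma.

\begin{thm}\label{ThmQuad}
Consider the quadratic cost on $\R^d$. Let $\mu$ and $\nu$ be arbitrary and fix $u\in\R^d$.
\begin{enumerate}
\item[(i)] $\BDP(Q_\nu(u))=\HD^\circ(u,\mu)$.
\item[(ii)] If $\nu_0$ has compact support and mass $1-\eps$, then $\A(u;\nu_0)$ is unbounded if and only if $\eps\ge\HD^\circ(u,\mu)$.
\item[(iii)] Let $\mu$ be uniform on $n$ distinct points, one of which is $u$, and let $\nu$ be the empirical measure of $n$ observations. The least number of observations that must be replaced for optimal assignments to send $u$ arbitrarily far is $n\HD^\circ(u,\mu)+1$.
\end{enumerate}
\end{thm}

Part~(ii) gives formula~(\ref{PP}) for the set-valued quantile and for every reference measure, with $\HD^\circ$ in place of $\HD$. The two depths agree when $\mu$ is absolutely continuous. Part~(iii) shows that, if ties between optimal assignments are resolved unfavorably, then the lower end of the interval in \cite{GA26} is the exact value for this cost, without general position.

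We next consider general convex costs. The \emph{cone condition} asks that, for any height and any opening angle less than $\pi$, every $p$ of large enough norm be the vertex of a truncated circular cone, with this height and angle, on which $h\le h(p)$.

\begin{co}\label{CoConvex}
Let $c(z,x)=h(z-x)$, where $h:\R^d\to\R$ is convex and $h(p)/\|p\|\to\infty$ as $\|p\|\to\infty$. Let $\mu$ be absolutely continuous.
\begin{enumerate}
\item[(i)] For every $\nu$ and $u$, $\BDP(Q_\nu(u))=D_c(u,\mu)\le\HD(u,\mu)$.
\item[(ii)] Equality holds for all $u$ and all absolutely continuous $\mu$ if and only if $D_c(0,\mathcal N_d)=1/2$. This is the case under the cone condition.
\item[(iii)] If $h(p)=\|p\|_\infty^2$, then $D_c(0,\mathcal N_d)=2^{-d}$. If $h(p)=\sum_j\cosh p_j$, then $D_c(0,\mathcal N_d)$ tends to zero exponentially fast in $d$.
\end{enumerate}
\end{co}

Thus no cost in this class has a higher breakdown point than the quadratic one. The second example in~(iii) is analytic and strongly convex, so the cone condition cannot be dropped from the theorem of \cite{GA26}.

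\begin{pf}{Corollary~\ref{CoConvex}}
(i) Condition~(\ref{T}) holds by Lemma~\ref{LemSlab}, so Theorem~\ref{ThmBDP}(ii) gives the equality. For the inequality, we use the contaminating points of \cite{GA26}. Given a unit vector $v$, let $p_k$ minimize $h(p)+k\ip vp$, and put $y_k=u-p_k$. Then $-kv\in\partial h(p_k)$, so that $\|p_k\|\to\infty$ and $\Delta_{y_k}(z)\le k\ip v{z-u}$. Hence $D_c(u,\mu)\le\mu\{z:\ip v{z-u}>0\}$.

(ii) The convex set $K_p=\{w:h(p+w)<h(p)\}$ does not contain $0$, so it lies in a closed halfspace $H_p$ having $0$ on its boundary. Moreover, $\{\Delta_y>0\}=u+K_{u-y}$. If $D_c(0,\mathcal N_d)=1/2$, then $\mathcal N_d(H_p\setminus K_p)\to0$ as $p\to\infty$. Since $\mu(u+\cdot)\ll\mathcal N_d$, we get $\mu(u+(H_p\setminus K_p))\to0$, and so $D_c(u,\mu)\ge\HD(u,\mu)$. The converse is obvious. Under the cone condition and for $u=0$, the set $\{\Delta_y\ge0\}$ eventually contains a truncated cone whose $\mathcal N_d$-mass is as close to $1/2$ as we wish. By~(\ref{T}), $\mathcal N_d\{\Delta_y=0\}\to0$, so that $D_c(0,\mathcal N_d)=1/2$.

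(iii) For the first cost and $m=\|y\|_\infty$, the set $\{\Delta_y>0\}$ is a product of intervals of length $2m$ whose closures contain $0$. Its mass is at least $(\Phi(2m)-1/2)^d$, with equality at $y=(m,\ldots,m)$. For the second cost and $y=(m,\ldots,m)$, we have $\{\Delta_y>0\}\subset\{\sum_je^{-z_j}<d(1+e^{-2m})\}$. Therefore $D_c(0,\mathcal N_d)\le\mathcal N_d\{\sum_je^{-z_j}\le d\}$. Since each $e^{-z_j}$ has mean $\sqrt e>1$, Chernoff's bound concludes.
\end{pf}

To study the bias below the breakdown point, we bound $\tau$ in terms of the uncontaminated transport alone.

\begin{thm}\label{ThmBounds}
Let $c$ be continuous, and let $\gamma$ be a coupling of $(\mu,\nu)$ concentrated on a contact set $\Gamma(\varphi,\psi)$. Fix $(u,y)$ with $\varphi(u)<\infty$, and put
\[
a(x)=\varphi(u)+\psi(x)+c(u,x)\ge0,\qquad g(z)=\varphi(u)-\varphi(z)+\Delta_y(z).
\]
Then, for every $t\ge0$,
\[
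\gamma\{(z,x):a(x)\le t<g(z)\}\ \le\ \tau(u,y)\ \le\ \gamma\{(z,x):a(x)<t\ \text{ or }\ g(z)>t\}.
\]
\end{thm}

The rest of this section concerns the quadratic cost. If $\varphi$ is convex, $y_0\in\partial\varphi(u)$ and $(z,x)\in\Gamma(\varphi,\psi)$, then
\begin{equation}\label{ag}
g(z)=\ip{y-y_0}{z-u}-E(z),\qquad a(x)=\ip{x-y_0}{z-u}-E(z),
\end{equation}
where $E(z)=\varphi(z)-\varphi(u)-\ip{y_0}{z-u}\ge0$.

\begin{co}\label{CoRate}
Let $\mu$ and $\nu$ be absolutely continuous on $\R^d$, let $f$ be the density of $\mu$, and let $\varphi$ be a Brenier potential. For $\mu$-almost every $u$, the following holds. Put $y_0=\nabla\varphi(u)$, $\Sigma=\nabla^2\varphi(u)$,
\[
r_\eps=\Big(\frac{\eps\sqrt{\det\Sigma}}{\omega_df(u)}\Big)^{1/d}
\qquad\text{and}\qquad\kappa_d=2(d+2)^{1/d}\le6 .
\]
Then, for every $\eta\in(0,1)$ and all small enough $\eps>0$,
\[
y_0+(1-\eta)\,r_\eps\,\Sigma^{1/2}\B\ \subset\ \A_\eps(u)\ \subset\ y_0+(1+\eta)\,\kappa_d\,r_\eps\,\Sigma^{1/2}\B .
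\]
\end{co}

The maximum bias is thus of exact order $\eps^{1/d}$, with no regularity assumption. This agrees with the pole of order $d-1$ of the influence function in \cite{GSWA26}, who also show, for smooth measures and $d\ge3$, that the cell of a contaminating atom has diameter of order $\eps^{1/d}$.

\begin{pf}{Corollary~\ref{CoRate}}
We use three properties that hold at $\mu$-almost every $u$. First, $u$ is a Lebesgue point of $f$ and $f(u)>0$. Second, by Alexandrov's theorem \citep[Theorem~14.25]{Vil09}, $E(u+w)=\frac12\ip{\Sigma w}w+o(\|w\|^2)$ and $x=y_0+\Sigma w+o(\|w\|)$, uniformly over $x\in\partial\varphi(u+w)$. Third, $\Sigma$ is positive definite because $\nu$ is absolutely continuous \citep[Theorem~4.4]{McC97}.

Write $y=y_0+\delta\Sigma^{1/2}e$ with $\|e\|=1$, and $z=u+\delta\Sigma^{-1/2}\zeta$. By~(\ref{ag}), as $\delta\to0$,
\[
\delta^{-2}g(z)\to\ip e\zeta-\tfrac12\|\zeta\|^2,\qquad\delta^{-2}a(x)\to\tfrac12\|\zeta\|^2,
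\]
uniformly over $e$, $\|\zeta\|\le3$ and $x\in\partial\varphi(z)$. Let $m(\delta)=\omega_df(u)\delta^d/\sqrt{\det\Sigma}$, so that $m(r_\eps)=\eps$.

For small $\delta$, the concave function $g$ vanishes at $\zeta=0$ and is negative on $\|\zeta\|=3$, hence also beyond. The set where its rescaled limit is positive is a ball of radius one. Theorem~\ref{ThmBounds} with $t=0$ therefore gives $\tau(u,y)\le(1+o(1))m(\delta)$, uniformly in $e$. This proves the first inclusion.

Now let $V(s)$ be the volume of $\{\zeta:\frac12\|\zeta\|^2<s<\ip e\zeta-\frac12\|\zeta\|^2\}$, which does not depend on $e$. By Fubini's theorem,
\[
2\int_0^{1/2}V(s)\,ds=2\int\big(\ip e\zeta-\|\zeta\|^2\big)_+d\zeta=\frac{\omega_d}{2^d(d+2)}=\frac{\omega_d}{\kappa_d^d},
\]
so $V(s)\ge\omega_d/\kappa_d^d$ for some $s\in(0,1/2)$. Theorem~\ref{ThmBounds} with $t=s\delta^2$ gives $\tau(u,y)\ge(1+o(1))m(\delta/\kappa_d)$, uniformly in $e$. This exceeds $\eps$ when $\delta=(1+\eta)\kappa_dr_\eps$ and $\eps$ is small. Finally, since $E\ge0$, the set $\{g>t\}$ can only grow when $y-y_0$ is multiplied by a factor larger than one, while $a$ does not depend on $y$. The same lower bound thus holds for all points further along the ray, which proves the second inclusion.
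\end{pf}

For fixed $\eps$ and large $d$, the maximum bias of the OT median can be evaluated with its constant.

\begin{co}\label{CoHigh}
Fix $\eps\in(0,1/2)$. For each $d$, let $\mu$ be any absolutely continuous orthogonal-invariant probability measure on $\R^d$, and let $\nu=\mathcal N_d$. Then, as $d\to\infty$,
\[
\sup\{\|y\|:y\in\A_\eps(0)\}=(1+o(1))\,\frac{d}{\Phi^{-1}(1-\eps)} .
\]
\end{co}

The uncontaminated observations have norm about $\sqrt d$, and the coordinatewise median has maximum bias at most $\sqrt d\,\Phi^{-1}(1/2+\eps)$. So, although its breakdown point is $1/2$, the OT median can be carried far outside a high-dimensional data cloud by any fixed proportion of contamination.

\begin{pf}{Corollary~\ref{CoHigh}}
Let $Z\sim\mathcal N_d$ and $p_d(s)=P(Z_1/\|Z\|>s)$. We claim that, for all $\rho>0$ and $y\ne0$,
\begin{equation}\label{radial}
p_d(\rho/\|y\|)-P(\|Z\|>\rho)\le\tau(0,y)\le p_d(\rho/\|y\|)+P(\|Z\|<\rho).
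\end{equation}
The cone $C=\{z:\ip yz>\rho\|z\|\}$ has $\mu$-mass $p_d(\rho/\|y\|)$. A partial coupling compatible with $(0,y)$ is concentrated on $\{\ip{x-y}z\ge0\}$, so it gives no mass to $C\times\{\|x\|\le\rho\}$. The lower bound follows from Theorem~\ref{ThmMain}(ii).

For the upper bound, let $R$ be the nondecreasing function for which $T(z)=R(\|z\|)z/\|z\|$ pushes $\mu$ forward to $\nu$. The convex function
\[
\varphi(z)=\max\Big\{\int_0^{\|z\|}\max(R(r),\rho)\,dr,\ \ip yz\Big\}
\]
satisfies $y\in\partial\varphi(0)$, and $T(z)\in\partial\varphi(z)$ whenever $z\notin C\cup\{0\}$ and $\rho\le R(\|z\|)<\infty$. Restricting the coupling induced by $T$ to these $z$ gives a compatible partial coupling, which proves~(\ref{radial}).

Take $\rho=(1+\eta)\sqrt d$ in the lower bound and $\rho=(1-\eta)\sqrt d$ in the upper bound. Both bounds are nondecreasing in $\|y\|$, and at $\|y\|=sd$ they converge to $1-\Phi((1\pm\eta)/s)$. Since $\eta\in(0,1)$ is arbitrary, the result follows.
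\end{pf}

Our last corollary returns to the semi-discrete case, in a separable Hilbert space. Assume that $\mu$ gives no mass to affine hyperplanes and that $\nu=\sum_{i=1}^n\lambda_i\delta_{x_i}$, with distinct atoms and positive weights. Given a monotone coupling and its pair $(\varphi,\psi)$, we may replace $\varphi$ with $\max_i(\ip{\cdot}{x_i}-\psi(x_i))$ and set $\psi=\infty$ off the atoms. The power cell $C_i$ is the set where the $i$th term attains the maximum. Two cells meet within a hyperplane, so the coupling sends $C_i$ to $x_i$ and $\mu(C_i)=\lambda_i$.

\begin{co}\label{CoHilbert}
In this setting, let $u\in C_i$.
\begin{enumerate}
\item[(i)] $\displaystyle\inf_{y\ne x_i}\tau(u,y)=\inf_{\|v\|=1}\mu\big(C_i\cap\{z:\ip v{z-u}\ge0\}\big)$.
\item[(ii)] If the space is infinite-dimensional, then $\BDP(Q_\nu(u))\le\lambda_i/2$.
\item[(iii)] Assume moreover that the support of $\mu$ is convex and contains $u$. For any $j$ and any $\delta>0$, moving the single atom $x_j$ can make $\int_{\B_\delta(u)}\|Q_\nu(z)-Q_{\tilde\nu}(z)\|\,d\mu(z)$ arbitrarily large, where $Q_\nu$ and $Q_{\tilde\nu}$ here stand for the transport maps.
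\end{enumerate}
\end{co}

By~(i), the quantile starts to move when the contamination reaches the depth of $u$ within its own cell. The criterion in~(iii) is the definition of breakdown in \cite{PP24}, so their breakdown point equals $\min_j\lambda_j$ in infinite dimension. Their Section~5 anticipates an extension of their results to this setting, for instance with a nondegenerate Gaussian reference measure. Parts~(ii) and~(iii) show that~(\ref{PP}) does not extend: the center of such a measure has depth $1/2$, yet the breakdown point for $n$ observations is at most $1/n$ under either definition. Part~(iii) reflects the degeneracy of halfspace depth in infinite dimension noted by \cite{DGC11}.

\begin{pf}{Corollary~\ref{CoHilbert}}
Take $y_0=x_i$ in~(\ref{ag}), so that $\{E=0\}=C_i$ and $a(x_i)=0$. Theorem~\ref{ThmBounds} with $t=0$ gives, for any $w\neq0$,
\begin{equation}\label{cell}
\mu\big(C_i\cap\{z:\ip w{z-u}>0\}\big)\le\tau(u,x_i+w)\le\mu\{z:E(z)<\ip w{z-u}\}.
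\end{equation}

(i) Take $w=sv$. As $s\downarrow0$, the right-hand side of~(\ref{cell}) decreases to the left-hand side.

(ii) Let $(v_k)$ be orthonormal and fix $R>0$. By~(\ref{cell}),
\[
\tau(u,x_i+Rv_k)+\tau(u,x_i-Rv_k)\le\mu\{z:E(z)<R|\ip{v_k}{z-u}|\}.
\]
Since $\ip{v_k}{z-u}\to0$ for every $z$, the upper limit of the right-hand side is at most $\mu\{E=0\}=\lambda_i$. Hence $\inf_{\|y-x_i\|=R}\tau(u,y)\le\lambda_i/2$ for every $R$.

(iii) By tightness, the support of $\mu$ contains a compact convex set $K\ni u$ with $\mu(K)>1-\lambda_j$. As $K$ has empty interior, there is a point $p\in\B_\delta(u)\setminus K$. Let $q$ be its projection on $K$ and put $v=(p-q)/\|p-q\|$. Then $q\in\B_\delta(u)$ and $K\subset\{z:\ip v{z-q}\le0\}$. Since hyperplanes are null, there exist $s,\rho>0$ such that
\[
W=\B_\rho(q)\cap\{z:\ip v{z-q}\le-2s\}
\]
has mass larger than $1-\lambda_j$. Move $x_j$ to $Rv$. The new cell of $Rv$ then contains some $z'\in W$. If $z\in\B_s(q)$ is in the new cell of $x_\ell$, with $\ell\ne j$, then $\ip{Rv-x_\ell}{z'-z}\ge0$, which forces $Rs\le\|x_\ell\|(\rho+s)$. So, for large $R$, the whole set $\B_s(q)\cap\B_\delta(u)$ is sent to $Rv$. This set does not depend on $R$, and it has positive mass because $q$ is in the support of $\mu$.
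\end{pf}

\section{Proofs for the contamination threshold}\label{secThr}

The proofs rest on the following comparison between two monotone measures. It is a form of the Aleksandrov-type argument that \cite{McC95} used to prove uniqueness. The lattice structure of dual solutions, which we use in Proposition~\ref{PropGlue}, goes back to \cite{SS71}; see \cite{LS25} for comparison principles based on it. Adding an atom to each marginal to encode partial transport is a device of \cite{CM10}.

\begin{lem}\label{LemComp}
For $k=1,2$, let $\gamma_k$ be a measure with marginals $\alpha_k$ and $\beta_k$ that is concentrated on a contact set $\Gamma(\varphi_k,\psi_k)$. Put $A=\{\varphi_1>\varphi_2\}$ and $B=\{\psi_1<\psi_2\}$. Then $\gamma_1(A\times B^c)=\gamma_2(A^c\times B)=0$, and consequently
\[
\beta_1(B)-\alpha_1(A)=\gamma_1(A^c\times B)\ge0,\qquad\alpha_2(A)-\beta_2(B)=\gamma_2(A\times B^c)\ge0 .
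\]
\end{lem}

\begin{pf}{Lemma~\ref{LemComp}}
On $\Gamma(\varphi_1,\psi_1)$, the values $\varphi_1(z)$ and $\psi_1(x)$ are finite and $\varphi_1(z)+\psi_1(x)\le\varphi_2(z)+\psi_2(x)$. There, $z\in A$ implies $x\in B$. In the same way, $x\in B$ implies $z\in A$ on $\Gamma(\varphi_2,\psi_2)$.
\end{pf}

\begin{prop}\label{PropGlue}
Let $\nu_0$ have mass $1-\eps$. Assume that some measure $\gamma_2$, with first marginal $\alpha_2\le\mu$ and second marginal $\nu_0$, is compatible with $(u,y)$. Then $y\in Q_{\nu_0+\eps\delta_y}(u)$.
\end{prop}

\begin{pf}{Proposition~\ref{PropGlue}}
The case $\eps=0$ is trivial, so assume $\eps>0$. Let $\Gamma(\varphi_2,\psi_2)$ carry $\gamma_2+\delta_{(u,y)}$, and let $\Gamma(\varphi_1,\psi_1)$ carry a coupling $\gamma_1$ of $(\mu,\nu_0+\eps\delta_y)$. Both $\psi_1(y)$ and $\psi_2(y)$ are finite, so we may assume that they are equal. Then $y\notin B$, and Lemma~\ref{LemComp} gives
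\[
\mu(A)\le\nu_0(B)\le\alpha_2(A)\le\mu(A).
\]
All these inequalities are thus equalities. By the lemma again, both $\gamma_1$ and $\gamma_2$ are concentrated on $(A\times B)\cup(A^c\times B^c)$. Moreover, $\alpha_2$ and $\mu$ agree on $A$. It follows that
\[
\gamma=\gamma_2|_{A\times B}+\gamma_1|_{A^c\times B^c}
\]
is a coupling of $(\mu,\nu_0+\eps\delta_y)$.

The pair $(\varphi,\psi)=(\min(\varphi_1,\varphi_2),\max(\psi_1,\psi_2))$ is admissible. It coincides with $(\varphi_2,\psi_2)$ on $A\times B$ and with $(\varphi_1,\psi_1)$ on $A^c\times B^c$, so its contact set carries $\gamma$. Finally, $\varphi(u)\le\varphi_2(u)$ and $\psi(y)=\psi_2(y)$, so this contact set contains $(u,y)$.
\end{pf}

\begin{pf}{Theorem~\ref{ThmMain}}
In this proof, ``compatible'' means compatible with $(u,y)$, and $\tau=\tau(u,y)$. Any measure dominated by a compatible one is compatible.

(i) Let $\tilde\nu\ge\nu_0$ and let $\gamma$ be a compatible coupling of $(\mu,\tilde\nu)$. Multiplying $\gamma$ by $(d\nu_0/d\tilde\nu)(x)$ gives a measure to which Proposition~\ref{PropGlue} applies. The converse is trivial.

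(ii) The argument for~(i), together with Proposition~\ref{PropGlue}, shows that
\begin{equation}\label{partial}
y\in\A_\eps(u)\iff\text{some partial coupling of $(\mu,\nu)$ of mass $1-\eps$ is compatible.}
\end{equation}

Let $t>\tau$. By~(\ref{partial}), there is a partial coupling $\gamma_2$ of mass $1-\eps$, with $\eps<t$, such that $\gamma_2+\delta_{(u,y)}$ is carried by some $\Gamma(\varphi_2,\psi_2)$. Let $\Gamma(\varphi_1,\psi_1)$ carry a coupling $\gamma_1$ of $(\mu+t\delta_u,\nu+t\delta_y)$, and normalize so that $\psi_1(y)=\psi_2(y)$. If $(u,y)\notin\Gamma(\varphi_1,\psi_1)$, then $u\in A$ and $y\notin B$. Lemma~\ref{LemComp} then gives $\mu(A)+t\le\nu(B)$ and $\beta_2(B)\le\alpha_2(A)\le\mu(A)$. Hence
\[
t\le\nu(B)-\beta_2(B)\le\eps,
\]
a contradiction. So $\gamma_1$ is compatible. These couplings are tight as $t\downarrow\tau$, and Lemma~\ref{LemStd}(ii), applied to $\gamma_1+\delta_{(u,y)}$, yields a compatible coupling for $t=\tau$ too.

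Conversely, let $\gamma$ be a compatible coupling of $(\mu+t\delta_u,\nu+t\delta_y)$, with $t\le1$. Multiplying it by the density of $\mu$ with respect to $\mu+t\delta_u$ gives a compatible coupling of $\mu$ with a probability measure $\tilde\nu\le\nu+t\delta_y$. As ${\rm TV}(\nu,\tilde\nu)\le t$, we get $y\in\A_t(u)$, so $t\ge\tau$. Taking $t=\tau$ shows that the infimum defining $\tau$ is attained. With~(\ref{partial}), this proves all the assertions.

(iii) Call the function $F$. It is finite, it is convex because mixtures of couplings are couplings, and it is nonincreasing because mass can always be added at $(u,y)$. We use Lemma~\ref{LemStd}(iv). Let $\gamma$ be a compatible coupling for the parameter $\tau$. For $t>\tau$, the coupling $\gamma+(t-\tau)\delta_{(u,y)}$ is monotone, hence optimal, so $F(t)=F(\tau)$. Suppose now that $t<\tau$ and $F(t)=F(\tau)$, and let $\gamma$ be optimal for the parameter $t$. Then $\gamma+(\tau-t)\delta_{(u,y)}$ is optimal, hence monotone. So $\gamma$ is compatible, contradicting~(ii).

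(iv) By~(ii) and tightness, there is a compatible partial coupling $\gamma_2$, of mass larger than $1-\eps$, whose second marginal $\beta_2$ is carried by a compact set $L\ni y$. Let $\Gamma(\varphi_2,\psi_2)$ carry $\gamma_2+\delta_{(u,y)}$. Set $\psi_2=\infty$ off $L$, and replace $\varphi_2$ with $\sup_{x\in L}(-c(\cdot,x)-\psi_2(x))$. The new pair is admissible and keeps all contact points in $\U\times L$. The new $\varphi_2$ is finite and continuous, because $\psi_2$ is bounded below on $L$ and finite at $y$, and the functions $c(\cdot,x)$, $x\in L$, are equicontinuous.

Let $\nu_0=\theta\beta_2$, where $\theta\in[0,1)$ is such that $\nu_0$ has mass $1-\eps$. Let $(\varphi_1,\psi_1)$ be a pair as in the statement, normalized so that $\psi_1(y)=\psi_2(y)$. Lemma~\ref{LemComp} gives $\mu(A)\le\theta\beta_2(B)\le\theta\mu(A)$, so $\mu(A)=0$. Since $A$ is open, it does not contain $u$. Thus $\varphi_1(u)\le\varphi_2(u)$, and $(u,y)\in\Gamma(\varphi_1,\psi_1)$.
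\end{pf}

\begin{pf}{Theorem~\ref{ThmBounds}}
For the lower bound, let $\gamma_1$ be a partial coupling of mass $1-\tau(u,y)$ such that $\Gamma(\varphi_1,\psi_1)$ carries $\gamma_1+\delta_{(u,y)}$. Normalize so that $\varphi_1(u)=\varphi(u)-t$, and hence $\psi_1(y)=t-\varphi(u)-c(u,y)$. For $(z,x)\in\Gamma(\varphi,\psi)$, admissibility of $(\varphi_1,\psi_1)$ at $(z,y)$ and at $(u,x)$ reads
\[
\varphi_1(z)\ge\varphi(z)+g(z)-t,\qquad\psi_1(x)\ge\psi(x)+t-a(x).
\]
Apply Lemma~\ref{LemComp} with $(\gamma_2,\varphi_2,\psi_2)=(\gamma,\varphi,\psi)$. If $a(x)\le t<g(z)$, then $(z,x)\in A\times B^c$. Moreover,
\[
\gamma(A\times B^c)=\mu(A)-\nu(B)\le\mu(A)-\beta_1(B)\le\mu(A)-\alpha_1(A)\le\tau(u,y).
\]

For the upper bound, define $\varphi'(u)=\varphi(u)-t$, $\psi'(y)=t-\varphi(u)-c(u,y)$ and, for $z\ne u$ and $x\ne y$,
\[
\varphi'(z)=\max\{\varphi(z),-c(z,y)-\psi'(y)\},\qquad\psi'(x)=\max\{\psi(x),-c(u,x)-\varphi'(u)\}.
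\]
This pair is admissible and $(u,y)\in\Gamma(\varphi',\psi')$. If $(z,x)\in\Gamma(\varphi,\psi)$ and $g(z)\le t\le a(x)$, then $\varphi'(z)\le\varphi(z)$ and $\psi'(x)\le\psi(x)$, including when $z=u$ or $x=y$. Hence $(z,x)\in\Gamma(\varphi',\psi')$. The restriction of $\gamma$ to $\{g(z)\le t\le a(x)\}$ is therefore compatible with $(u,y)$, and Theorem~\ref{ThmMain}(ii) concludes.
\end{pf}

\section{Proofs for the breakdown point}\label{secBDP}

As in \cite{AG24} and \cite{GA26}, we use monotonicity along pairs of points. In our notation, it reads as follows:
\begin{equation}\label{two}
\text{if $(u,x')$ and $(z,x)$ belong to the same contact set, then }\Delta_{x'}(z)\le\Delta_x(z).
\end{equation}

\begin{pf}{Theorem~\ref{ThmBDP}}
(i) Choose compact sets $K\subset\U$ and $L\subset\X$ with $\mu(K^c)\le\eta/2$ and $\nu(L^c)\le\eta/2$. Choose $M$ such that $|\Delta_x(z)|<M$ on $K\times L$. By~(\ref{two}), a partial coupling compatible with $(u,y)$ gives no mass to $(K\cap\{\Delta_y>M\})\times L$. Its mass is thus at most $1-\mu\{\Delta_y>M\}+\eta$, and Theorem~\ref{ThmMain}(ii) gives the lower bound.

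For the upper bound, put $t=\mu\{\Delta_y>-M\}+\eta$, and let a contact set $\Gamma$ carry a coupling $\gamma$ of $(\mu+t\delta_u,\nu+t\delta_y)$. By Theorem~\ref{ThmMain}(ii), it suffices to show that $(u,y)\in\Gamma$. Suppose not. Then $\gamma$ gives mass at least $t$ to $(\U\setminus\{u\})\times\{y\}$, and the first marginal of this part is dominated by $\mu$. As $t>\mu\{\Delta_y>-M\}+\mu(K^c)$, there exists $z\in K$ with $\Delta_y(z)\le-M$ and $(z,y)\in\Gamma$. Likewise, as $t>\nu(L^c)$, there exists $x\in L$ with $(u,x)\in\Gamma$. Then~(\ref{two}) gives $\Delta_x(z)\le\Delta_y(z)\le-M$, a contradiction.

(ii) By~(i) and~(\ref{T}), $\tau(u,y)-\mu\{\Delta_y>0\}\to0$ as $y\to\infty$. The result follows from~(\ref{defBDP}).

(iii) Choose $y_k\to\infty$ with $\mu\{\Delta_{y_k}>0\}\to D_c(u,\mu)$, and a compact set $K$ with $\mu(K^c)<\eps-D_c(u,\mu)$. Let $L$ be bounded, and choose $M$ such that $|\Delta_x(z)|<M$ on $K\times L$. By~(\ref{T}), $\mu\{\Delta_{y_k}>-M\}+\mu(K^c)<\eps$ for large $k$. For such $k$, any contact set that carries a coupling of $(\mu,\nu_0+\eps\delta_{y_k})$ contains a point $(z,y_k)$ with $z\in K$ and $\Delta_{y_k}(z)\le-M$. If it also contains $(u,x)$, then $\Delta_x(z)\le-M$ by~(\ref{two}), so $x\notin L$.
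\end{pf}

\begin{pf}{Theorem~\ref{ThmQuad}}
Here $\Delta_y(z)=\ip y{z-u}$. If $\|y_k\|\to\infty$ and $y_k/\|y_k\|\to v$, then Fatou's lemma gives, for any $M$,
\[
\liminf_{k\to\infty}\mu\{\Delta_{y_k}>M\}\ge\mu\{z:\ip v{z-u}>0\}\ge\HD^\circ(u,\mu).
\]
By Theorem~\ref{ThmBDP}(i), $\BDP(Q_\nu(u))\ge\HD^\circ(u,\mu)$. Applied to the target $\nu_0+\eps\delta_0$, this also proves the ``only if'' part of~(ii).

For the ``if'' part, assume that $\HD^\circ(u,\mu)\le\eps<1$, the case $\eps=1$ being trivial. Let $v$ attain the minimum defining $\HD^\circ(u,\mu)$, and put $H=\{z:\ip v{z-u}\le0\}$. Since $\mu(H)\ge1-\eps$, there is a measure $\mu_0\le\mu$ of mass $1-\eps$ carried by $H$. Let $\gamma$ be a monotone coupling of $(\mu_0,\nu_0)$, with pair $(\varphi_0,\psi_0)$. As $\nu_0$ has compact support $L$, the convex function $\varphi=\sup_{x\in L}(\ip\cdot x-\psi_0(x))$ is finite everywhere, and $x\in\partial\varphi(z)$ for $\gamma$-almost every $(z,x)$. Pick $y_0\in\partial\varphi(u)$ and, for $R>0$, put
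\[
\varphi_R(z)=\varphi(z)+R\ip v{z-u}_+ .
\]
Then $\partial\varphi(z)\subset\partial\varphi_R(z)$ for $z\in H$, and $y_0+Rv\in\partial\varphi_R(u)$. So $\gamma$ is compatible with $(u,y_0+Rv)$, and Proposition~\ref{PropGlue} gives $y_0+Rv\in\A(u;\nu_0)$ for every $R$. This proves~(ii). It also completes the proof of~(i), since for any $\eps>\HD^\circ(u,\mu)$ there is a compactly supported $\nu_0\le\nu$ of mass $1-\eps$.

It remains to prove~(iii). Put $m=n\HD^\circ(u,\mu)+1$. Suppose that optimal assignments send $u$ to points $y_k\to\infty$, with $y_k/\|y_k\|\to v'$. By~(\ref{two}), every reference point $z$ with $\ip{v'}{z-u}>0$ is also sent to infinity, so at least $m$ observations have been replaced. Conversely, run the construction above with $\mu_0=\mu|_{H\setminus\{u\}}$ and with $\gamma$ an optimal assignment to $n-m$ of the observations (take $\varphi=0$ if $m=n$). Assign $u$ to $y_0+Rv$, and each reference point $z\notin H$ to an element of $\partial\varphi_R(z)$. The resulting assignment is monotone, hence optimal, and it uses $m$ new observations.
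\end{pf}

\section{Final comments and perspectives for future research}\label{secFinal}

Theorem~\ref{ThmMain} determines the attainable set at every contamination level, and through~(\ref{defBDP}) the breakdown point, without assumptions on the measures. Its explicit evaluation is not complete, and we leave the following questions open.
\begin{itemize}
\item[(i)] Corollary~\ref{CoRate} gives the maximum bias for small $\eps$ only up to the factor $\kappa_d$, which tends to $2$ as $d\to\infty$. We have not identified the limiting constant.
\item[(ii)] The upper bounds on the bias in Corollaries~\ref{CoRate} and~\ref{CoHigh} also hold in Huber's model, but our lower bounds use the freedom to choose which part of $\nu$ is replaced. By Theorem~\ref{ThmMain}(i), matching bounds in Huber's model only require the study of point-mass contamination.
\item[(iii)] Condition~(\ref{T}) cannot be removed from Theorem~\ref{ThmBDP}(ii). Take $c(z,x)=\|z-x\|$ on $\R^d$ with $d\ge2$, an absolutely continuous $\mu$, and $\nu=\delta_u$. For $y\ne u$, (\ref{two}) forces the first marginal of a partial coupling compatible with $(u,y)$ to be carried by a halfline. Hence $\tau(u,y)=1$, and the breakdown point is $1$, whereas $D_c(u,\mu)\le1/2$. It would be interesting to evaluate~(\ref{defBDP}) for costs of linear growth and general targets.
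\end{itemize}

\appendix
\section{Auxiliary results}

The first lemma collects classical facts; see \cite{Roc66}, \cite{McC95}, \cite{GM96} and Chapter~5 of \cite{Vil09}. We recall the arguments to make clear that (i)--(iii) need no moment assumption. A set is \emph{$c$-cyclically monotone} if $\sum_{i=0}^mc(z_i,x_i)\le\sum_{i=0}^mc(z_{i+1},x_i)$ for all its points $(z_0,x_0),\ldots,(z_m,x_m)$, where $z_{m+1}=z_0$.

\begin{lem}\label{LemStd}
Let $c$ be continuous.
\begin{enumerate}
\item[(i)] A measure is monotone if and only if its support is $c$-cyclically monotone. The admissible pair can then be taken lower semicontinuous.
\item[(ii)] A weak limit of monotone measures is monotone.
\item[(iii)] Any two measures of equal mass admit a monotone coupling.
\item[(iv)] If $c\ge0$ and $\mathcal T_c(\alpha,\beta)<\infty$, then a coupling of $(\alpha,\beta)$ is optimal if and only if it is monotone.
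\end{enumerate}
\end{lem}

\begin{pf}{Lemma~\ref{LemStd}}
(i) Summing the admissibility inequalities shows that a contact set is $c$-cyclically monotone, and by continuity so is its closure. Conversely, let $\Gamma\ni(z_0,x_0)$ be $c$-cyclically monotone. Let $\varphi(z)$ be the supremum of $\sum_{i=0}^m(c(z_i,x_i)-c(z_{i+1},x_i))$ over $m\ge0$ and $(z_1,x_1),\ldots,(z_m,x_m)\in\Gamma$, with $z_{m+1}=z$. Then $\varphi(z_0)=0$, and $\varphi(z)+c(z,x')\ge\varphi(z')+c(z',x')$ for all $z$ and all $(z',x')\in\Gamma$. With $\psi(x)=\sup_z(-c(z,x)-\varphi(z))$, we obtain a lower semicontinuous admissible pair whose contact set contains $\Gamma$.

(ii) Each point in the support of the limit is a limit of points in the supports, so this follows from~(i).

(iii) Approximate the two measures weakly by multiples of empirical measures of the same size. Optimal assignments between these are monotone and form a tight sequence, to which~(ii) applies.

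(iv) In view of~(i), this is Theorem~5.10(ii) in \cite{Vil09}.
\end{pf}

\begin{lem}\label{LemSlab}
Under the assumptions of Corollary~\ref{CoConvex}, condition~(\ref{T}) holds at every $u$.
\end{lem}

\begin{pf}{Lemma~\ref{LemSlab}}
Since $\mu$ is tight and absolutely continuous, it suffices to show that, for fixed $r$ and $M$, the volume of $\B_r(u)\cap\{|\Delta_y|\le M\}$ tends to zero as $R=\|y-u\|\to\infty$. Write $z=y+s\theta$ with $\|\theta\|=1$. On $\B_r(u)$, we have $|s-R|<r$. In this range, the convex function $s\mapsto h(s\theta)$ has slope at least
\[
\ell(R)=\inf_{\|p\|\ge R-r}\frac{h(p)-h(0)}{\|p\|},
\]
which tends to infinity. So the set meets each ray from $y$ in an interval of length at most $2M/\ell(R)$. The rays that meet $\B_r(u)$ fill a solid angle of order $R^{1-d}$. Integration in polar coordinates then shows that the volume is $O(1/\ell(R))$.
\end{pf}

\end{document}
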